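# A short proof of the Horsley–Hoyte theorem on cycle decompositions of complete graphs with a hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horsley and Hoyte determined, for $w\ge10$, when $K_{u+w}-K_u$ decomposes into cycles of prescribed lengths at most $\min(u,w)$, provided that the longest cycle is at most three times as long as the second longest. We give a much shorter proof, which also removes this proviso.

## 1. Introduction

The graph $K_{u+w}-K_u$ is obtained from $K_{u+w}$ by deleting all edges inside a set of $u$ vertices, the *hole*. Doyen and Wilson [4] studied its decompositions into triangles. Horsley [6] and Horsley and Hoyte [7] treated cycles of one even or one odd length. For mixed lengths, the best result known to us is the main theorem of Horsley and Hoyte [8]. It is the following statement with the additional hypothesis $m_\tau\le 3m_{\tau-1}$. We know of no other proof of it.

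**Theorem.** *Let $u\ge1$ and $w\ge10$ be integers, and let $m_1\le\dots\le m_\tau\le\min(u,w)$ be integers. Then $K_{u+w}-K_u$ decomposes into cycles of lengths $m_1,\dots,m_\tau$ if and only if*

1. *$u$ is odd and $w$ is even;*
2. *$m_1\ge3$;*
3. *$m_1+\dots+m_\tau=uw+\binom w2$;*
4. *at most $\binom w2$ of the $m_i$ are odd.*

Necessity is immediate: all degrees must be even, and every odd cycle has an edge that misses the hole.

As in [8], we first construct short cycles and then merge them. Both stages are simplified.

* **Merging.** An extremal argument turns any even subgraph with at most $\min(u,w)$ edges, at most one of which misses the hole, into a cycle (Proposition 4). It replaces the analysis of good chains and rings in [7, 8]. The auxiliary cycle it uses may be arbitrarily short, which is why the hypothesis $m_\tau\le3m_{\tau-1}$ disappears.
* **Construction.** One procedure, which distributes short cycles among pairs of hole vertices, replaces the three base decompositions of [8] and its separate treatment of lists with few odd entries.

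We quote only the following two results, both also used in [8]. Unlike [8], we need no decomposition theorem for complete bipartite graphs and no result from [6] or [7].

**Theorem A** (Bryant, Horsley and Pettersson [3]). *Let $K=K_v$ if $v$ is odd, and let $K$ be $K_v$ minus a perfect matching if $v$ is even. Any list of integers in $[3,v]$ with sum $|E(K)|$ is the list of cycle lengths of a decomposition of $K$.*

**Theorem B** (Fournier [5], McDiarmid [9]). *If a simple graph has maximum degree 3 and its vertices of degree 3 induce a forest, then it has a proper 3-edge-colouring whose class sizes differ by at most one.*

Several ideas are borrowed, although we prove everything we use. Switching comes from [2]. Merging by means of an auxiliary cycle and a ring of cycles comes from [1, 6]. Lemma 2 and its two moves occur in [6, 7, 8], and Lemmas 5 and 6 adapt constructions from [8].

**Notation.** Assume conditions 1–4, and write $w=2n$ and $u=2k+1$. Thus $n\ge5$. Let $G=K_{u+w}-K_u$ have hole $U$, and let $W$ be the set of its other vertices. Two vertices are *twins* if both lie in $U$ or both lie in $W$. Edges inside $W$ are *pure*, and the others are *cross* edges.

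A graph is *even* if all its degrees are even. An even subgraph of $G$ has an even number of cross edges. A cycle is *thin* if it has at most one pure edge, so a thin cycle has a pure edge exactly when its length is odd. We write $|C|$ for the length of a cycle $C$.

## 2. Switching and merging

A *packing* is a set of edge-disjoint cycles in $G$. Its *leave* is the even graph formed by the unused edges. We ignore isolated vertices when describing a leave.

**Lemma 1.** *Let $L$ be the leave of a packing and let $\alpha,\beta$ be twins. Let $D$ be the set of other vertices that are adjacent in $L$ to exactly one of $\alpha,\beta$. To* flip *$x\in D$ is to replace its edge to one of $\alpha,\beta$ by its edge to the other.*

*Then $D$ can be partitioned into pairs so that flipping both vertices of any one pair gives the leave of a new packing. Each cycle keeps its length, its number of pure edges, and its vertices outside $\{\alpha,\beta\}$. Cycles that miss $\alpha$ and $\beta$ are unchanged.*

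*Proof.* Cut each cycle that meets $\{\alpha,\beta\}$ at these vertices, and ignore the edge $\alpha\beta$. Represent each resulting piece by an edge, possibly a loop, joining its second and penultimate vertices. In this multigraph the vertices of $D$ have degree 1 and all others have degree 0 or 2. So its path components pair up $D$.

Given one such path, interchange $\alpha$ and $\beta$ in all the pieces on it. Cycles remain cycles, and the set of used edges changes only at the two ends of the path. ∎

We call this operation an *$(\alpha,\beta)$-switch*. We may choose one of the two flipped vertices, but not the other. Let $\nu(L)$ be the largest number of cycles in a cycle decomposition of $L$. Three kinds of switch will recur.

* If $\deg_L\alpha>\deg_L\beta$, then some pair consists of two neighbours of $\alpha$. So we can *shift* two edges from $\alpha$ to $\beta$.
* If $\deg_L\alpha\ge4$ and $\deg_L\beta=0$, such a shift *splits* $\alpha$. Splitting does not increase $\nu$, since edge-disjoint cycles in the new leave give edge-disjoint closed trails in the old one.
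* Suppose $\alpha,\beta$ have degree 2 and lie on vertex-disjoint cycles of $L$. A switch either *glues* these cycles, identifying $\alpha$ with $\beta$, or *splices* them into one cycle.

Let $3\le h,m\le\min(u,w)$. A leave has *type $(h,m)$* if it has $h+m$ edges, and as many pure edges as there are odd numbers in the list $h,m$. Its degree sum on $U$ is $2\lfloor h/2\rfloor+2\lfloor m/2\rfloor\le2u$. Its degree sum on $W$ is $2\lceil h/2\rceil+2\lceil m/2\rceil\le2w$. Hence every vertex of degree at least 4 has a twin of degree 0, and can be split. If such a leave decomposes into an $h$-cycle and an $m$-cycle, both are thin by parity.

We will use the following observation twice.

$(*)$ *If a cycle $C$ has one or two pure edges and $1\le t\le\lceil |C|/2\rceil$, then some path of length $t$ in $C$ starts with a pure edge and contains no other.*

Indeed, if there are two pure edges, start with one and continue along the longer arc between them.

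A *figure-eight* consists of two cycles with exactly one common vertex, its *centre*. We require the centre to lie in $W$.

**Lemma 2.** *A figure-eight leave of type $(h,m)$ can be switched to the edge-disjoint union of an $h$-cycle and an $m$-cycle.*

*Proof.* Suppose not. The following two moves are then available in any figure-eight that we can reach, say with cycles $A,B$ and centre $z$.

*Slide.* A *step* is a pure edge, or a two-edge path whose middle vertex is in $U$. Let a step of $B$ lead from $z$ to $z'$, and shift two edges from $z$ to $z'$. The first edge of the step cannot be one of them. If both belong to $A$, then $A$ is now attached at $z'$ and $B$ is unchanged. Otherwise we get a figure-eight with centre $z'$ in which the step has passed from $B$ to $A$.

*Swap.* Let $P\subset A$ and $Q\subset B$ be nontrivial paths from $z$, of total length $h$ or $m$, with an even number of cross edges in total. Their other ends $x,y$ are twins. One path, say $P$, has length at least 2. Perform the $(x,y)$-switch that moves the last edge of $P$. Unless the other edge moved is the last edge of $Q$, the paths $P,Q$ close into one cycle and the remaining edges form another, contrary to our supposition. So the result is a figure-eight in which $P$ and $Q$ have changed places.

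We first arrange that each cycle has at most one pure edge. Suppose $B$ has two, so that $h,m$ are odd and $|A|,|B|$ are even. Take $|B|$ as small as possible. Choose $t$ with
$$1\le t\le |B|/2,\qquad 1\le\min(h,m)-t\le|A|/2,$$
and let $Q\subset B$ be a path of length $t$ as in $(*)$. Slide the centre to the start of $Q$. By minimality, either a pure edge passes to $A$ on the way, or $B$ is unchanged. In the latter case, swap $Q$ with a path of length $\min(h,m)-t$ in $A$. Either way the pure edges are separated.

Interchanging names if necessary, we now have two thin cycles with $|A|\equiv h\pmod2$ and $|A|\le h$. Take $|A|$ as large as possible subject to these conditions. By our supposition, $|A|\le h-2$. By maximality, sliding along a two-edge step leaves $B$ unchanged. So we may assume that the pure edge of $B$, if there is one, is incident with $z$.

Let $P$ be $A$ minus a cross edge $g$ at $z$. Let $Q\subset B$ have length $h-|A|+1$ and start at $z$ with a cross edge. Since $h-|A|+2=|B|-m+2<|B|$, the edges of $Q$ and the edge following $Q$ are all cross edges. Swap $P$ and $Q$, obtaining the cycles $g+Q$ and $P+(B-Q)$. Then swap $Q$ minus its last edge with $P$ plus the edge now following it. One cycle now consists of $P$ and three cross edges. It has length $|A|+2$, contradicting maximality. ∎

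Call a vertex of $W$ a *joint* if it has degree at least 4 in the leave.

**Lemma 3.** *Let $L$ be a leave of type $(h,m)$ that has a joint and satisfies $\nu(L)\le m$. Then $L$ can be switched to the edge-disjoint union of a thin $h$-cycle and a graph $F$ with*
$$\nu(F)\le\max(1,\ \nu(L)-h+1).$$

*Proof.* Among the reachable leaves that have a joint, take one with the least value $s$ of $\nu$. After splitting, it consists of $s$ cycles $D_1,\dots,D_s$, which are disjoint except that two of them form a figure-eight. By Lemma 2 we may assume $s\ge3$. Let $D_1$ have the most pure edges, so that all the other $D_i$ are thin. Put $\ell=\min(h,m)$ and $r=\min(s,\ell)\ge3$.

Choose positive integers $t_1,\dots,t_r$ with sum $\ell$, such that $t_1\le\lceil|D_1|/2\rceil$ and $t_i\le\lfloor|D_i|/2\rfloor$ for $i\ge2$. If $r=\ell$, take them all equal to 1. If $r=s$, they exist because the upper bounds sum to at least $(h+m)/2$.

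Using $(*)$ when $\ell$ is odd, choose a directed path $Q_1\subset D_1$ of length $t_1$ that ends in $W$. It is to have one pure edge if $\ell$ is odd, and none otherwise. For $i=2,\dots,r$, choose a directed path $Q_i\subset D_i$ of $t_i$ cross edges that starts on the side, $U$ or $W$, on which $Q_{i-1}$ ends. This is possible because $D_i$ contains a path of $|D_i|-1\ge t_i+1$ cross edges. The total number of cross edges chosen is even, so $Q_r$ ends on the side on which $Q_1$ starts.

We can move the joint to any other pair of the cycles, at any chosen vertices of degree 2 in $W$. To do so, switch on these two vertices and then split the old joint. Neither operation can splice two cycles, because that would give a leave with a joint and $\nu=s-1$. Every cycle has at least two vertices in $W$. So, by way of the pairs $(D_1,D_3)$ and $(D_2,D_3)$, we can arrange that the joint identifies the end of $Q_1$ with the start of $Q_2$.

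Now, for $i=2,\dots,r$, switch on the end of $Q_i$ and the start of $Q_{i+1}$, where $Q_{r+1}=Q_1$. Every one of these switches glues, since a splice would again give $\nu<s$. For the last switch, note that a splice would produce a ring of $r-1$ cycles. Such a ring consists of $2(r-1)$ paths between vertices of degree 4, and every cycle in it uses at least two of them.

The paths $Q_i$ now form a thin $\ell$-cycle, and the paths $D_i-Q_i$ form another cycle. If $r=s$, we are done. Otherwise $\ell<s\le m$, so $r=\ell=h$, and what remains is $s-h+1$ disjoint cycles. ∎

**Proposition 4.** *Consider a packing whose cycles have length at most $\min(u,w)$, and whose non-thin cycles contain fewer than $uw/2$ cross edges in total. Suppose its leave has $m$ edges, at most one of them pure, where $3\le m\le\min(u,w)$. Then there is a packing with the same cycle lengths and the same numbers of pure edges whose leave is an $m$-cycle.*

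*Proof.* Among all packings with these lengths and numbers of pure edges, choose one whose leave $F$ has the least value $r$ of $\nu$. Suppose $r\ge2$. After splitting, $F$ consists of $r$ disjoint cycles. Switch on vertices of $W$ in two of them. By minimality this glues them, so now $F$ has a joint and $\nu(F)=r$.

At least $u/2$ hole vertices lie outside $F$. They meet at least $uw/2$ cross edges, so one of them lies on a thin cycle $H$ of the packing. Let $h=|H|$. Removing $H$ from the packing gives a leave $L=F\cup H$ of type $(h,m)$. We claim that
$$\nu(L)\le m\qquad\text{and}\qquad\nu(L)\le r+h-2.$$

A cycle decomposition of $L$ that includes $H$ has at most $r+1$ cycles, which is within both bounds. In any other decomposition every cycle uses an edge of $F$, giving the first bound. At most $h-1$ of its cycles use an edge of $H$, because $H$ has a vertex of degree 2 in $L$. The remaining cycles lie in $F$ but do not cover it, so there are at most $r-1$ of them. This proves the claim.

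Lemma 3 now restores a thin $h$-cycle to the packing and gives a leave with $\nu\le r-1$, a contradiction. ∎

## 3. Constructing short cycles

Partition $U$ into a vertex $\infty$ and pairs $U_1,\dots,U_k$. For $S\subseteq U$, let $K_{S,W}$ be the complete bipartite graph with parts $S$ and $W$.

**Lemma 5.** *Let $\{\alpha,\beta\}$ be one of the pairs. Let $X$ be a cycle in $K_{W\cup\{\infty\}}$, cut at vertices of $W$ into paths $R_1,\dots,R_r$ of lengths $p_1,\dots,p_r$, where $r\ge2$. Let $j_1,\dots,j_r\ge1$ and $q\ge0$ satisfy $\sum j_i+2q=w$. Suppose that*

* *$p_1+j_1+r-2\le w$, and*
* *for $i\ge2$, either $j_i=1$, or $j_i=2$ and $R_i$ has no inner vertex in $W$.*

*Then $X\cup K_{\{\alpha,\beta\},W}$ decomposes into $q$ four-cycles of $K_{\{\alpha,\beta\},W}$ and $r$ closed trails, the $i$th consisting of $R_i$ and $2j_i$ further edges. These trails are cycles, except that the first repeats vertices of $\{\alpha,\beta\}$, and no others, when $j_1\ge3$.*

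*Proof.* List the $r$ cutting vertices cyclically. Between the ends of $R_i$ insert $j_i-1$ new vertices of $W$ that are not on $R_i$, using each vertex at most once. The first hypothesis allows this for $R_1$, and the second then allows it for the other paths.

The list now has even length $w-2q$. Put $\alpha$ and $\beta$ alternately into its gaps. The section between the ends of $R_i$ closes $R_i$ as required. Pair the $2q$ unlisted vertices arbitrarily, and for each pair $x,y$ take the cycle $(\alpha,x,\beta,y)$. ∎

**Lemma 6.** *Let $n<c\le3n/2$ and $p\in\{1,2,3\}$, with $p=1$ if $2c=3n$. Let $S$ be a set of three hole vertices, $I$ a perfect matching of $W$, and $X$ a cycle of length $2n-c+p-1$ in $K_W-I$.*

*Then $K_{S,W}\cup I\cup X$ decomposes into $c$ thin 5-cycles and $3n-2c$ other cycles. The latter are thin triangles, except that one has length $p+2$ if $p>1$. If there are triangles, one can be made to contain any given $v\in W$.*

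*Proof.* If $p>1$, choose a path $R$ of length $p$ in $X$ that does not have $v$ as an end, and regard $R$ as a single edge. Then $I\cup X$ has $3n-c$ edges, $2n-c\ge3$ vertices of degree 3, and $c$ vertices of degree 1.

Subdivide exactly $c$ edges once each, as follows. Take all edges of $X$ other than $R$, and the edge of $I$ joining the ends of $R$ if there is one. This makes at most $2n-c<c$ edges. Take the rest from $I$, sparing the edge at $v$ if a triangle is required.

The resulting graph is simple and has $3n$ edges. Its vertices of degree 3 induce a matching plus at most one edge. By Theorem B it has a proper edge-colouring with colour set $S$ and $n$ edges of each colour. For $\gamma\in S$, suppose $f$ subdivision vertices miss the colour $\gamma$, and $f'$ vertices of degree 1 meet it. Counting the ends of the edges coloured $\gamma$ gives
$$2n=(2n-c)+(c-f)+f',$$
so $f=f'$.

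We can therefore assign to each subdivided edge $xy$, coloured $\alpha$ at $x$ and $\beta$ at $y$, its own vertex $z$ of degree 1 that meets the third colour. Take the 5-cycle $(\alpha,x,y,\beta,z)$. Close each unsubdivided edge, including the path $R$, through the vertex of $S$ that is its colour. Every edge is used exactly once. ∎

A 4-cycle is *on $U_i$* if it lies in $K_{U_i,W}$.

**Lemma 7.** *Suppose we are given at least $3e$ four-cycles in a cycle decomposition of $G$, each on some pair $U_i$, and that at most two pairs carry exactly one of them. Then some $3e$ of them can be replaced by $2e$ thin 6-cycles, using only switches in $U$.*

*Proof.* We remove a few of the 4-cycles at a time. View the leave as a loopless multigraph on $U$, in which a path $\alpha x\beta$ with $x\in W$ is an edge $\alpha\beta$. Double edges are 4-cycles, and triangles are thin 6-cycles.

We can change any edge $\delta\varepsilon$ to $\alpha\varepsilon$, where $\alpha\ne\delta,\varepsilon$, at the cost of moving an end of one other edge between $\alpha$ and $\delta$. To do this, flip the middle vertex $x$ of $\delta\varepsilon$ by an $(\alpha,\delta)$-switch. If $x$ is already adjacent to both $\alpha$ and $\delta$, simply re-pair the edges at $x$ instead.

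(a) *Among $q\ge3$ four-cycles on a pair $\{\alpha,\beta\}$, three can be converted into two 6-cycles, leaving $q-3$ on that pair.* Start with the $2q$ edges $\alpha\beta$. Shift two edges from $\alpha$ to $\infty$, and then two from $\beta$ to $\infty$. This gives double edges $\alpha\infty$ and $\beta\infty$, together with $2q-4$ edges $\alpha\beta$.

(b) *Double edges $\beta\alpha$, $\beta\gamma$, $\delta\varepsilon$ with $\beta\notin\{\delta,\varepsilon\}$ can be converted into two triangles, switching only among $\alpha,\gamma,\delta,\varepsilon$.* It suffices to create one triangle, since the other three edges then form a loopless even multigraph, which is a triangle.

If $\alpha=\gamma$, choose the names so that $\varepsilon\ne\alpha$ and shift two edges from $\alpha$ to $\varepsilon$. They become a double edge $\beta\varepsilon$. So we may assume $\alpha\neq\gamma$. If $\{\delta,\varepsilon\}=\{\alpha,\gamma\}$, we are done. Otherwise we may assume $\varepsilon\notin\{\alpha,\gamma\}$ and $\delta\ne\gamma$. If $\delta\ne\alpha$, change an edge $\delta\varepsilon$ to $\alpha\varepsilon$. Then change an edge $\alpha\varepsilon$ to $\alpha\gamma$. An edge $\beta\alpha$ and an edge $\beta\gamma$ survive, giving a triangle.

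Select $3e$ of the given 4-cycles, exhausting the pairs in decreasing order of the number they carry. At most two pairs carry exactly one selected cycle. Regard these pairs as processed, and process the others one at a time. We maintain that at most two selected cycles from processed pairs are unconverted, and that their hole vertices lie in processed pairs. Call these cycles *old*.

Suppose there are $t\le2$ old cycles, and the next pair $\{\alpha,\beta\}$ carries at least two selected cycles, called *new*. Apply (a) until at most $2t+2$ new cycles remain. Then apply (b) to one old and two new cycles for as long as possible. Since (b) never switches $\beta$, the new cycles continue to contain $\beta$ and the old ones to avoid it. At most two cycles remain, as required. At the end, the number remaining is divisible by 3, so it is zero. ∎

## 4. Proof of the Theorem

If $u=3$, all entries of the list equal 3. Apply Theorem A to $K_{w+3}$ with one extra triangle, and take that triangle as the hole. So assume $k\ge2$.

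### Step 1. Sort the entries

Give each entry $m_i$ the *weight* $\lfloor m_i/2\rfloor$, which is the number of hole vertices on a thin $m_i$-cycle. Each weight is at most $\min(k,n)$. By conditions 3 and 4, the weights total at least $un$.

If there are at least five odd entries, put the five largest odd entries first, followed by all other entries in nonincreasing order. Otherwise put the even entries first, in nonincreasing order.

Given $T\in\{kw,un\}$, take the longest initial segment of weight at most $T$, and call its entries *thin*. Let its weight be $T-j$, and let $\omega$ be its number of odd entries. If $j>0$, call the next entry $m$ *mixed* and put $p=m-2j$. Then $p\ge2$ and $j<\min(k,n)$. All later entries are *core* entries. We choose $T$ as follows.

* **Case I: there are fewer than five odd entries.** Take $T=kw$. The even entries sum to at least $2kw+n(w+1)-4w>2T+w$. So the thin entries and the next two entries are even.
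* **Case II: there are at least five odd entries, and $T=kw$ gives $\omega\le w$.** Take $T=kw$.
* **Case III: otherwise.** Take $T=un$. Then $\omega>w$.

At least $2n$ entries are thin. Hence $\omega\ge5$ in Cases II and III. Also:

(1) *If there is a mixed entry $m$, then at least $2n-5\ge n$ thin entries are at least $m$. In Case III all thin entries are at least $m$.*

The last assertion holds because a sixth odd entry is thin.

### Step 2. Break up the thin entries

Write each even thin entry as a sum of 4s and at most one 6. Write each odd thin entry other than 5 as 3 plus such a sum, and leave each 5 as it is. There is one exception: if 9 is a thin entry, write one copy of it as $4+5$. Call the summands *parts*. We will find a decomposition with a thin cycle for each part and a cycle for each mixed or core entry.

We first remove the 6s temporarily. This involves at most one *exceptional replacement*.

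* In Cases II and III, suppose the number of 6s is odd. Replace $5,6$ by $3,4,4$ if there is a part 5. Otherwise replace $3,6$ by $4,5$.
* In Case I with $j>0$, *set aside* a 6 if the number of 6s is odd, and a 4 otherwise. If a 4 is needed and there is none, first replace $6,6$ by $4,4,4$. In Case I with $j=0$, the number of 6s is even because $T$ is even.

An even number $2e$ of 6s remain. Replace them by $3e$ 4s. Let $a,b,c$ now be the numbers of 3s, 4s and 5s, so that $a+c=\omega$. By (1):

(2) *In Cases II and III, if there is a mixed entry, then $b+c\ge n$. If moreover $m\ge6$, then $b\ge n$.*

We now have a collection of *items*, each to be realised as a cycle. Apart from the ordinary 4s, each will consist of a path, its *link*, closed by a number of cross edges equal to twice its weight.

| item | 3 | 4 | 5 | mixed |
|---|---|---|---|---|
| link length | 1 | no link | 1 | $p$ |
| weight | 1 | 2 | 2 | $j$ |

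A set-aside 4 or 6 is also an item. It has a link $x\infty y$ of length 2, and weight 1 or 2 respectively. This loses one unit of weight, which we restore as follows. If $p\ge4$, replace $(p,j)$ by $(p-2,j+1)$. If $p=2$, the entry $m'$ after $m$ ceases to be a core entry and becomes an item with link length $m'-2$ and weight 1.

In all cases the items have total weight $T$, and the bounds $p\ge2$ and $j<\min(k,n)$ still hold.

### Step 3. Distribute the items

**The vertex $\infty$ in Case III.** If $a\ge n$, assign $n$ of the 3s to $\infty$.

Suppose instead that $a<n$. Then $c\ge n+2$, so some thin entry equals 5. By (1), a mixed entry has $j=1$ and $p\le3$. Assign items of total weight $3n$ to the triple $\{\infty\}\cup U_1$ in this order: the mixed item if there is one, a 3 if there is one, as many 5s as possible, and further 3s as needed. More than $n$ of the 5s are used. There are enough 3s, and at least three 3s and 5s are left over:

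* If all the 5s are used, both claims follow from $a+2c=\omega+c\ge3n+3$.
* Otherwise at most one further 3 is needed. If so, it exists because the unassigned weight $un-3n+1$ is odd. At most $(3n+2)/2$ of the 3s and 5s are used, which leaves at least $n/2>2$.

In every case, the unassigned items have total weight $w$ times the number of unused pairs $U_i$. We divide them into *blocks* of weight $w$, one for each unused pair. The total link length in each block will be 0 or lie in $[3,w]$.

**The special block.** If there is an unassigned mixed item, it goes in a *special* block.

In Case I, put all items with links in this block and fill it with 4s. The total link length is either the original value of $p$, which is at least 4, or $m'+2$. We have $m'\le m\le w-2$, because $m=w$ would make all thin entries equal $w$ and force $j=0$.

In Cases II and III, at least five 3s and 5s are unassigned, and the number of unassigned 3s has the parity of $j$. If $j$ is odd, add one 3 to the block. If $j$ is even, add two 3s if possible, and one 5 otherwise. Fill the block with 4s, and then with 5s if the 4s run out.

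* If the 4s suffice, the total link length is $p+1$ or $p+2$, which lies in $[3,w]$. At least three 3s and 5s remain.
* If they do not, then $b<n$. By (2), we have $m\le5$ and $j=1$, and there are enough 5s. The block has at most $n+1$ links, of total length between 3 and $n+3\le w$.

The special block satisfies the hypotheses of Lemma 5 with the mixed link as $R_1$. Indeed, either $r\le3$ and $p+j+1\le m\le w$, or $p+j+r-2\le n+3\le w$.

**The ordinary blocks.** The remaining 3s are even in number. Pair them up, and call each such pair, and each remaining 5, an *odd unit*. Odd units and 4s all have weight 2. Fill the remaining blocks one at a time, first with 5s, then with pairs of 3s, and then with 4s.

Suppose odd units occur in more than one block and the last such block has fewer than three. Bring its number up to three by exchanging 4s for the last odd units of the preceding block, which retains at least $n-2\ge3$. If odd units occur in only one block, that block has at least three links by the counts above. So all total link lengths are as required. All these links are single edges, so the hypotheses of Lemma 5 hold in each block that has links.

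Call an ordinary block *free* if it contains only 4s. At most two other ordinary blocks contain 4s. Moreover:

(3) *There are at least $j-2$ free blocks.*

This is clear in Case I. In the other cases suppose $j\ge3$, so that there is no triple and there are $k-1$ ordinary blocks. It suffices to show that there are at most $n(k-j+1)$ odd units. In Case II there are at most $\omega\le2n$, and $j<k$. In Case III, (1) gives $\omega(j+1)\le un$, so their number is at most
$$\omega-n\le\frac{n(2k-j)}{j+1}\le n(k-j+1).$$

### Step 4. Build a decomposition

Apply Theorem A to $K_{W\cup\{\infty\}}$ in Cases I and II, and to $K_W$ minus a perfect matching $I$ in Case III. Use the following lengths:

* the core entries;
* the total link length of each block that has links;
* the total link length of the triple minus $n$, if there is a triple.

All these lengths lie in $[3,w]$. They have the correct sum, because the core entries and all the links together have length $uw+\binom w2-2T$. In Case III, $n$ of the links are supplied by $I$.

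In Case I, label the vertices so that the special block's cycle, if any, passes through $\infty$, and make $\infty$ the middle of the set-aside link. In Case II, the cycles for the ordinary blocks have total length at most $w$, so we can label a vertex on none of them as $\infty$. If it lies on the special block's cycle, make it an inner vertex of the mixed link. In Case III, either join $\infty$ to the edges of $I$ to form $n$ triangles, or apply Lemma 6 to the triple.

Apply Lemma 5 to each block that has links. Decompose $K_{U_i,W}$ for each free block into 4-cycles, using any pairing of $W$.

This realises every item as a cycle, except that the mixed trail repeats hole vertices if $j\ge3$. Keep its first two passages through its pair. For each of its other $j-2$ passages $x\alpha y$, take a different free block, which exists by (3). Let that block's pair be $\{\gamma,\gamma'\}$, and choose its pairing of $W$ so that $(\gamma,x,\gamma',y)$ is one of its cycles. Exchange $x\alpha y$ with $x\gamma y$, and call the resulting 4-cycle *displaced*.

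The mixed trail is now a cycle. The cycles for the 3s, 4s, 5s and the set-aside item are thin.

### Step 5. Undo the replacements

If an exceptional replacement was made, we first *mark* two cycles that share a vertex of $W$ and can represent two of the items it produced.

If there is a free block, its 4-cycles, including any displaced one, cover $W$. Mark a triangle, a 5-cycle or the set-aside 4-cycle, as appropriate, together with a 4-cycle of the free block that meets it in $W$.

Suppose there is no free block. Then we are in Case II or III, and $j\le2$ by (3). Also $k\ge3$, since there was a part 6.

* *The replacement produced $3,4,4$, in Case II.* Here $a\ge1$, so $2b=kw-j-a-2c\ge6n-2-(4n-1)$, and $b\ge n$. Among $n$ four-cycles and one triangle, two cycles must meet in $W$.
* *The replacement produced $3,4,4$, in Case III.* Take a vertex $v\in W$ of a 4-cycle. Either $v$ lies on a triangle through $\infty$, or Lemma 6 lets us put it on a triangle of the triple.
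* *The replacement produced $4,5$.* Here $c=1$, so there is no triple. By (2), the special block, if any, has no 5 and was filled with 4s. So the 5 is in the first ordinary block. Another block, the special one or else the last one, has a 4-cycle. Take a vertex $v\in W$ of that cycle. When applying Lemma 5 to the first ordinary block, make the link of the 5 an edge at $v$ if $v\in X$, and otherwise use $v$ as its inserted vertex.

Call a 4-cycle on a pair $U_i$ *available* if it is unmarked. Displaced and set-aside 4-cycles are not available. We check the two hypotheses of Lemma 7.

*At least $3e$ cycles are available.* The marked 4-cycles are accounted for by the exceptional replacement. The other unavailable 4-cycles are accounted for by original parts 4. Indeed, displaced cycles occur only if $j\ge3$, so that $m\ge8$. By (1) there are then at least $n\ge j-1$ original parts 4, except possibly when $m\in\{8,9\}$ in Case II or III. In that event $j=3$, and one part 4 suffices. Our rule for 9 guarantees that there is one.

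*At most two pairs carry exactly one available cycle.* A free block has at least $n-2$ available cycles, and at most two other ordinary blocks have any. If one of those does, the special block, if any, was filled with at least $(w-j-2)/2\ge2$ four-cycles. It loses at most one by marking, and only when $j\le2$, in which case it had at least three.

Lemma 7 therefore restores the $2e$ parts 6. It switches only in $U$, so the marked cycles still meet in $W$.

If there was an exceptional replacement, remove thin cycles representing the items it produced, including the marked cycles. The leave has a joint, and has type $(5,6)$, $(3,6)$ or $(6,6)$. Writing this type as $(h,6)$, we have $\nu\le(h+6)/3\le h\le6$. Lemma 3 turns the leave into a thin $h$-cycle and a thin 6-cycle. Every original part is now represented by a thin cycle.

### Step 6. Merge

The non-thin cycles contain at most $w$ cross edges that were at $\infty$ in Step 4, and at most $2j+2\le w$ others. Switching has not changed this total. Since $u\ge5$, it is less than $uw/2$.

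For each thin entry in turn, remove the cycles representing its parts. Their union has at most one pure edge, so Proposition 4 replaces them by a single thin cycle of the required length. All other cycles keep their lengths and their numbers of pure edges. The result is a decomposition of $K_{u+w}-K_u$ into cycles of lengths $m_1,\dots,m_\tau$. ∎
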